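\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\lot}{\otimes^{\bf L}}
\newcommand{\lbx}{\boxtimes^{\bf L}}
\newcommand{\qed}{\hfill$\Box$}

\title{Decomposable Diagonals and Fine Moduli Spaces of Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a nonsingular projective variety whose diagonal decomposes in $K$-theory. We show that every moduli space of stable sheaves on $X$ is open in a moduli space of stable modules over a directed algebra, with all Ext groups preserved. This yields a converse to the theorem of King and Walter in dimension two: a surface satisfies their hypotheses exactly when its diagonal decomposes in the Chow ring. In every dimension it characterizes the varieties whose diagonal decomposes in $K$-theory as moduli spaces of modules.
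\end{abstract}

King and Walter \cite{KW}, building on work of Ellingsrud and Str\o mme \cite{ES}, gave conditions under which the Chow ring of a fine moduli space of modules is generated by Chern classes. Their proof shows that the diagonal {\em decomposes}, that is, its class lies in the image of $A^*(M)\otimes A^*(M)\to A^*(M\times M)$. All their examples are rational varieties. One may therefore ask whether their conditions secretly imply more, such as rationality, a cell decomposition or a full exceptional collection. Here we run the argument backwards and build the algebra from a decomposition of the diagonal. For surfaces this determines the exact range of the theorem, and shows that none of the three stronger conclusions follows.

We work over an algebraically closed field $k$. Let $M$ be a complete nonsingular fine moduli space for a class $\cal C$ of left modules over a $k$-algebra $S$. The conditions of \cite{KW} Theorem 1 are the following.

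(i)\quad Each $E\in\cal C$ has $\End_S(E)=k$, $\Ext^1_S(E,E)\cong T_{[E]}M$, and no higher self-extensions.

(ii)\quad For non-isomorphic $E,F\in\cal C$, the group $\Ext^p_S(E,F)$ vanishes unless $p=1$.

(iii)\quad The universal module has a finite resolution by finite sums of terms $P\otimes\cal E$. Here $\cal E$ is a vector bundle on $M$, and the $P$ are projective modules with finite-dimensional Hom spaces between them.

An algebra is {\em directed} if it is the path algebra of a finite quiver without oriented cycles modulo relations. For such an algebra, $M_S(\alpha,\theta)$ denotes the projective moduli space of $\theta$-semistable modules of dimension vector $\alpha$ from \cite{K}. A family of finite-dimensional modules is a vector bundle with an action of $S$, and families are classified up to twisting by line bundles. We say that the diagonal of $X$ {\em decomposes in $K$-theory} if $[\cO_\Delta]$ lies in the image of $K_0(X)\otimes K_0(X)\to K_0(X\times X)$. This holds, for instance, if $X$ has a cell decomposition. The main result is:

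\begin{theorem}\label{main}
Let $X$ be a polarized nonsingular projective variety whose diagonal decomposes in $K$-theory, and let $M$ be a connected component of the moduli space of Gieseker-stable sheaves on $X$. Then there are a directed algebra $S$, a vector bundle $T$ on $X$ with an action of $S$, a dimension vector $\alpha$ and a weight $\theta$ with the following properties.

(a)\quad The functor $\Psi=R\Gamma(X,T\otimes-):D^b(X)\to D^b(S)$ is fully faithful.

(b)\quad For $F$ in $M$, the complex $\Psi F$ is a $\theta$-stable module of dimension vector $\alpha$. Thus $\Ext^p_S(\Psi F,\Psi G)=\Ext^p_X(F,G)$ for all $p$ and all $F,G$ in $M$.

(c)\quad $\Psi$ embeds $M$ as an open subscheme of $M_S(\alpha,\theta)$, hence as a connected component if $M$ is complete. If $M$ has a universal sheaf, then it is a fine moduli space for the modules $\Psi F$, and (iii) holds.
\end{theorem}

The closest earlier result is due to Efimov \cite{Ef}. He showed that a smooth proper dg category embeds in a proper one with a full exceptional collection exactly when its diagonal decomposes in $K$-theory. Together with \cite{Or} this embeds $D^b(X)$ in the derived category of a directed algebra, but sheaves then become complexes, and no moduli space of modules results. On the other side, \'Alvarez-C\'onsul and King \cite{AK} turn stable sheaves on any projective scheme into stable Kronecker modules, which changes the Ext groups. The truncated graded modules of \cite{BCHR} recover those groups in a bounded range of degrees. For (i) and (ii) one needs both actual modules and control of every degree. On ${\mathbb P}^2$ the Beilinson algebra supplies this (\cite{KW} \S4).

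The first application is the promised converse.

\begin{theorem}\label{surf}
For a nonsingular projective surface $X$ the following are equivalent.

(a)\quad $X$ is a fine moduli space of modules satisfying (i)--(iii).

(b)\quad The diagonal of $X$ decomposes in the Chow ring.

(c)\quad For every $r\geq1$, the Hilbert scheme $X^{[r]}$ is a fine moduli space of modules over a directed algebra $S$, satisfies (i)--(iii), and is a connected component of some $M_S(\alpha,\theta)$.

\noindent If $k=\mathbb C$, they are also equivalent to

(d)\quad $A^2(X)\cong\mathbb Z$ and $H_1(X,\mathbb Z)=0$.
\end{theorem}

By Mumford's theorem and Bloch's conjecture, (d) says that $p_g(X)=0$ and $H_1(X,\mathbb Z)=0$. A proof of that conjecture is given in the recent preprint \cite{OA}; we use it only for this reformulation. The surfaces in Theorem \ref{surf} include some of general type, some with infinite fundamental group, and some without a full exceptional collection.

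The second application holds in all dimensions.

\begin{theorem}\label{all}
For a nonsingular projective variety $X$ of dimension $d$ the following are equivalent.

(a)\quad The diagonal of $X$ decomposes in $K$-theory.

(b)\quad $\cO_\Delta$ has a finite left resolution by finite sums of exterior products $E\boxtimes F$ of vector bundles.

(c)\quad $X$ is a fine moduli space for a class of modules satisfying (iii), in which $\End(E)=k$, $\Ext^p(E,E)=0$ for $p>d$, and $\Ext^p(E,F)=0$ for all $p$ when $E\not\cong F$.
\end{theorem}

The vanishing conditions here differ from (i) and (ii). We do not characterize the varieties satisfying exactly (i)--(iii) in dimension three or more.

In the first section we resolve the diagonal. In the second we glue two algebras built from this resolution and prove Theorem \ref{main}. Theorems \ref{surf} and \ref{all} are deduced in the third and fourth sections.

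\section{Resolutions of the Diagonal}

A {\em box complex} is a bounded complex on $X\times X$ whose terms are finite sums of exterior products of vector bundles. Fix a very ample $\cO(1)$ on $X$.

We use a theorem of Thomason (\cite{Th} Theorem 2.1). Let $\cT$ be a strictly full triangulated subcategory of an essentially small triangulated category $\cal D$, and suppose that every object of $\cal D$ is a summand of an object of $\cT$. Then $\cT$ contains every object whose class lies in the image of $K_0(\cT)$. The last step of the next proof imitates the trading of cells in Wall's finiteness theory.

\begin{lemma}\label{res}
If the diagonal of $X$ decomposes in $K$-theory, then $\cO_\Delta$ is resolved by a box complex in degrees $\leq0$.
\end{lemma}

\paragraph{Proof.}
Let $\cT_c\subset D^b(X\times X)$ consist of the objects isomorphic to a box complex in degrees $\leq c$, and put $\cT=\bigcup_c\cT_c$. Given $m$ and $l$, choose a resolution $K$ of $\cO_X$ by vector bundles in degrees $[-l-1,0]$ such that $K^0,\ldots,K^{-l}$ are sums of bundles $\cO(-m')$ with $m'\geq m$. For a box complex $C$, the box complex $\tilde C=C\otimes(K\boxtimes K)$ is quasi-isomorphic to $C$ and has the same top degree.

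Let $C'$ be another box complex. Taking first $l$ and then $m$ large, Serre vanishing gives
$$\Ext^q(\tilde C^{j+q},C'^{\,j})=0\qquad\mbox{for all $j$ and all $q>0$.}$$
By the hyperext spectral sequence, every morphism $C\to C'$ in the derived category then comes from a chain map $\tilde C\to C'$. Therefore
\begin{equation}\label{cone}
\mbox{the cone of a morphism from an object of $\cT_{c+1}$ to one of $\cT_c$ is in $\cT_c$.}
\end{equation}
In particular $\cT_c$ is closed under extensions and $\cT$ is triangulated. Every object of $D^b(X\times X)$ has a left resolution by sums of bundles $\cO(-m)\boxtimes\cO(-m)$. As $X\times X$ is nonsingular, the object is a summand of a sufficiently long brutal truncation of this resolution. So Thomason's theorem applies, and $\cO_\Delta\in\cT_c$ for some $c$.

Suppose $c>0$, and represent $\cO_\Delta$ by a box complex $C$ in degrees $\leq c$. Then $d:C^{c-1}\to C^c$ is onto. Put $D=C^c\otimes(K^0\boxtimes K^0)$, with $m$ so large that the surjection $D\to C^c$ lifts to $C^{c-1}$. Its kernel $Z$ is resolved by the remaining terms of $C^c\otimes(K\boxtimes K)$, so $Z\in\cT_0$. Consider the complex
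$$Y=\big(\cdots\to C^{c-3}\to C^{c-2}\to C^{c-1}\times_{C^c}D\big),$$
ending in degree $c-1$. It is an extension of the brutal truncation $\sigma_{<c}C$ by $Z[1-c]$, so $Y\in\cT_{c-1}$. The lifting splits the fiber product as $\ker d\oplus D$, so $Y\cong\cO_\Delta\oplus D[1-c]$. Thus $\cO_\Delta$ is the cone of a morphism $D[1-c]\to Y$, and it lies in $\cT_{c-1}$ by (\ref{cone}). Repeating this, we reach $c=0$. \qed

\section{Proof of the Main Theorem}

Each side of the resolution of the diagonal gives an algebra, and each of these algebras reproduces $\cO_\Delta$ together with an unwanted direct summand. We glue the two algebras so that both summands cancel.

By Lemma \ref{res} we may choose a finite resolution $B\to\cO_\Delta$ with
$$B^{-j}=\bigoplus_{|v|=j}E_v\boxtimes F_v ,$$
where $v$ runs through a finite graded set and the $E_v$, $F_v$ are nonzero vector bundles. We may assume that the polarization $\cO(1)$ is very ample. Let $h$ be the Hilbert polynomial of the sheaves in $M$.

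\paragraph{The two algebras.}
For integers $a,n,n',b$ to be chosen below, put
$$P=\cO(a)\oplus\bigoplus_vF_v(n),\qquad P'=\bigoplus_vE_v^\vee(n')\oplus\cO(b).$$
Let $A\subset\End(P)$ be spanned by the projections $e_0,e_v$ onto the summands, all maps $\cO(a)\to F_v(n)$, and all maps $F_v(n)\to F_w(n)$ with $|v|>|w|$. Let $A'\subset\End(P')$ be spanned by the projections $e'_v,e'_\infty$, all maps $E_w^\vee(n')\to E_v^\vee(n')$ with $|v|>|w|$, and all maps $E_v^\vee(n')\to\cO(b)$. Both algebras are directed. On $X\times X$ we have the complexes
$$R=P^\vee\lbx_AP,\qquad R'=P'^\vee\lbx_{A'}P',$$
with evaluation maps $\epsilon:R\to\cO_\Delta$ and $\epsilon':R'\to\cO_\Delta$.

The components of the differential of $B$ lie in the spaces $\Hom(E_v,E_w)\otimes\Hom(F_v,F_w)$. Whenever $|v|>|w|$ we have
$$\Hom(F_v,F_w)=\Hom_A(e_vA,e_wA),\qquad\Hom(E_v,E_w)=\Hom_{A'}(A'e'_v,A'e'_w),$$
compatibly with composition. Hence the same components define a complex $L$ of bundles of right $A$-modules and a complex $L'$ of bundles of left $A'$-modules on $X$, with
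$$L^{-j}=\bigoplus_{|v|=j}E_v(-n)\otimes e_vA,\qquad L'^{\,-j}=\bigoplus_{|v|=j}A'e'_v\otimes F_v(n').$$
An $A$-linear map $E_v(-n)\otimes e_vA\to P^\vee$ is the same as a map $E_v\boxtimes F_v\to\cO_\Delta$, and so is an $A'$-linear map $A'e'_v\otimes F_v(n')\to P'$. The augmentation of $B$ therefore gives chain maps
$$u:L\to P^\vee,\qquad u':L'\to P'.$$
By construction $L\lbx_AP=B\otimes(\cO(-n)\boxtimes\cO(n))\cong\cO_\Delta$, and likewise $P'^\vee\lbx_{A'}L'\cong\cO_\Delta$. So $u$ and $u'$ induce maps $s:\cO_\Delta\to R$ and $s':\cO_\Delta\to R'$ with $\epsilon s=\epsilon's'=1$. These give splittings
\begin{equation}\label{split}
R=\cO_\Delta\oplus G,\qquad R'=\cO_\Delta\oplus G',
\end{equation}
in which $\epsilon$ and $\epsilon'$ vanish on $G$ and $G'$.

Now define a complex of bundles of $A',A$-bimodules, in degrees $\leq 0$, by
$$\cN={\rm cone}\Big(L'\otimes L\xrightarrow{(u'\otimes1,\,-1\otimes u)}(P'\otimes L)\oplus(L'\otimes P^\vee)\Big).$$
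The maps $1\otimes u$ and $u'\otimes1$ define a chain map $\nu:\cN\to P'\otimes P^\vee$.

\paragraph{The choice of twists.}
By \cite{AK} Theorem 4.1, for $b\gg a\gg0$ every stable sheaf $F$ with Hilbert polynomial $h$ is $a$-regular, and the Kronecker module
$$H^0(\cO(b-a))\otimes H^0(F(a))\to H^0(F(b))$$
is stable. This means that $h(a)\dim V_\infty>h(b)\dim V_0$ for each proper nonzero submodule $(V_0,V_\infty)$. (For the structure sheaf of a point this is evident.) We choose $a$, then $n$, and then $n'$ and $b$, so large that this holds together with the following conditions.

(T1)\quad For each $F$ in $M$ and each displayed summand $Q$ of $P$ or $P'$, the sheaf $Q\otimes F$ has no higher cohomology, and $\Hom(\cO(a),Q)\otimes H^0(F(a))\to H^0(Q\otimes F)$ is onto.

(T2)\quad The terms of $\cN$ have no higher cohomology.

(T3)\quad The map $H^0(P'\otimes L^0e_0)\to\Hom(\cO(a),P')$ induced by $u$ is onto.

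All three follow from Serre vanishing. For (T1), the sheaves $F$ and the kernels of the maps $H^0(F(a))\otimes\cO(-a)\to F$ form bounded families. For (T2), each term of $\cN$ is a sum of twists by $\cO(n')$ or $\cO(b)$ of bundles from a finite list which does not depend on $n'$ and $b$. For (T3), take $n$ so large that every $F_v(n-a)$ is globally generated. Since $\bigoplus_{|v|=0}E_v\otimes F_v\to\cO_X$ is onto, so is the map of bundles
$$L^0e_0=\bigoplus_{|v|=0}E_v(-n)\otimes H^0(F_v(n-a))\longrightarrow\cO(-a).$$
It becomes onto on sections after tensoring with $P'$, once $n'$ and $b$ are large.

\paragraph{The algebra $S$.}
Let $N$ be the complex of global sections of $\cN$. By (T2) it represents $R\Gamma(\cN)$. It lies in degrees $[-l,0]$ for some $l\geq1$. Gluing $A$ to $A'$ along $N$ would give a dg algebra. To obtain an ordinary algebra we store the negative part of $N$ at additional vertices.

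Let $\Lambda$ be the path algebra of the quiver $l\to\cdots\to2\to1$ modulo paths of length two, with idempotents $f_j$, and put $C=A'\otimes\Lambda$. Then $U=\bigoplus_{j\geq1}N^{-j}$ is a $C,A$-bimodule, the arrows acting by the differential. Let $k_1$ be the simple right $\Lambda$-module at the vertex $1$, and let $W$ be the $A',C$-bimodule $A'\otimes k_1$. Then $W\otimes_CU$ is the cokernel of $N^{-2}\to N^{-1}$, which maps to $N^0$ by the differential. Using this map as multiplication, we set
$$S=\begin{pmatrix}A&0&0\\U&C&0\\N^0&W&A'\end{pmatrix}.$$
This is a directed algebra. The resolution $0\to f_l\Lambda\to\cdots\to f_1\Lambda\to k_1\to0$ shows that
\begin{equation}\label{N}
{\rm cone}\big(W\lot_CU\to N^0\big)\cong N
\end{equation}
in the derived category of $A',A$-bimodules, by an isomorphism which is the identity on $H^0$.

Put $T=P\oplus P'$. We let $C$, $U$ and $W$ act on $T$ by zero, and $N^0$ through $\nu:N^0\to\Hom(P,P')$. This is an action of $S$ because $\nu$ kills the image of $N^{-1}$.

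\paragraph{Proof of (a).}
Let $e,f,e'\in S$ be the units of $A$, $C$, $A'$. Choose a finite projective bimodule resolution $\tilde U\to U$, and put
$$\Pi={\rm cone}\big(Sf\otimes_C\tilde U\to Se\big).$$
This is a complex of $S,A$-bimodules whose terms are projective over $S$. We have $e\Pi=A$, the complex $f\Pi$ is acyclic, and $e'\Pi\cong N$ by (\ref{N}). Since $Se'=A'$, both $e'\Pi\subset\Pi$ and $P'\subset T$ are stable under $S$. Multiplication gives a commutative square
$$\begin{array}{ccc}
e'\Pi\lot_AP&\longrightarrow&\Pi\lot_AP\\
\downarrow&&\downarrow\\
P'&\longrightarrow&T.
\end{array}$$
It is a homotopy pushout, as one sees by applying $e$, $f$ and $e'$ in turn.

Apply $T^\vee\lbx_S-$ to this square. As $T^\vee f=0$, we have $T^\vee\otimes_S\Pi=P^\vee$. On $A'$-modules the functor is $P'^\vee\lbx_{A'}-$. For a complex $\cal G$ of bundles of $A',A$-bimodules on $X$, write
$$|{\cal G}|=P'^\vee\lbx_{A'}\big(R\Gamma({\cal G})\lot_AP\big).$$
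We obtain an exact triangle
\begin{equation}\label{tri}
|\cN|\stackrel{\rho}{\longrightarrow}R'\oplus R\longrightarrow T^\vee\lbx_ST .
\end{equation}
The components of $\rho$ are induced by morphisms $N\lot_AP\to P'$ and $P'^\vee\lot_{A'}N\to P^\vee$. Each goes from a complex in degrees $\leq0$ to a sheaf, so it is determined by its effect on $H^0$. There it is $\nu$ followed by evaluation.

To compute $\rho$, write $K'*K=Rp_{13*}(p_{12}^*K'\lot p_{23}^*K)$ for the convolution of complexes on $X\times X$. For complexes $J'$ of bundles of left $A'$-modules and $J$ of bundles of right $A$-modules there is a natural isomorphism
$$|J'\otimes J|\cong(P'^\vee\lbx_{A'}J')*(J\lbx_AP).$$
Thus $|P'\otimes P^\vee|=R'*R$, and $\rho$ is $|\nu|$ followed by $(1*\epsilon,\,\epsilon'*1)$. The definition of $\cN$ gives an exact triangle
$$\cO_\Delta\xrightarrow{(s',-s)}R'\oplus R\stackrel{\pi}{\longrightarrow}|\cN|,$$
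and $|\nu|\pi$ has components $1*s$ and $s'*1$. Hence
$$\rho\pi=\begin{pmatrix}1&s'\epsilon\\s\epsilon'&1\end{pmatrix}.$$
In terms of (\ref{split}), this is the identity on $G'\oplus G$ and the matrix with all entries $1$ on $\cO_\Delta\oplus\cO_\Delta$. The map $(s',-s)$ is a split injection, so $|\cN|\cong G'\oplus G\oplus\cO_\Delta$. It follows that $\rho$ is the identity on $G'\oplus G$ and the diagonal map on $\cO_\Delta$. By (\ref{tri}),
$$T^\vee\lbx_ST\cong\cO_\Delta .$$
The evaluation map $T^\vee\lbx_ST\to\cO_\Delta$ is then a surjective endomorphism of $\cO_\Delta$, hence an isomorphism. This map induces the counit of the adjunction between $\Theta=T^\vee\lot_S-$ and $\Psi$. So $\Psi$ is fully faithful.

\paragraph{Proof of (b).}
Let $F$ be in $M$. By (T1), $V=\Psi F$ is a module. Its dimension vector $\alpha$ does not depend on $F$, since $M$ is connected. By (T3) and the definition of $A$, every map from $\cO(a)$ to a displayed summand of $T$ is given by an element of $S$. This has two consequences. First, $e_0V=H^0(F(a))$ generates $V$, by (T1). Second, for each submodule $V'$ the pair $(e_0V',e'_\infty V')$ is a submodule of the Kronecker module of $F$.

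Fix $c>h(a)\dim V$ and define
$$\theta(V')=c\,\big(h(a)\dim e'_\infty V'-h(b)\dim e_0V'\big)+h(a)\dim V'-\dim V\cdot\dim e_0V'.$$
Then $\theta(V)=0$. Let $V'$ be a proper nonzero submodule, so that $e_0V'\neq e_0V$. If $e_0V'=0$, then clearly $\theta(V')>0$. Otherwise the Kronecker submodule is proper and nonzero, the first term is at least $c$, and again $\theta(V')>0$. So $V$ is $\theta$-stable.

\paragraph{Proof of (c).}
The functors $\Psi$ and $\Theta$ make sense over any base $Y$ of finite type. They commute with derived base change, and $\Theta\Psi\cong1$. By (T1), $\Psi$ takes a flat family of sheaves in $M$ to a family of modules.

Conversely, let $\cal V$ be a family of modules whose fiber at $y\in Y$ is $\Psi F$ with $F$ in $M$. The perfect complex $\Theta\cal V$ has derived fiber $F$ at $y$. So over a neighborhood of $y$ it is a flat family of sheaves, and after shrinking these lie in $M$, because stability is open. The unit ${\cal V}\to\Psi\Theta{\cal V}$ is a map of perfect complexes on $Y$ which is an isomorphism at $y$, hence near $y$.

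Thus $\Psi$ identifies the stack of sheaves in $M$ with an open substack of the stack of $\theta$-stable modules. Passing to coarse moduli spaces gives the open embedding. It also follows that a universal sheaf gives a universal module $\cal U$. Finally, a directed algebra has a finite bimodule resolution by finite sums of terms $Se_i\otimes e_jS$, where $i$ and $j$ are vertices. Tensoring with $\cal U$ gives a resolution by the sheaves $Se_i\otimes e_j\cal U$, which is (iii). \qed

\section{Surfaces}

We recall from \cite{ES} Theorem 2.1 what follows when the diagonal of $X$ decomposes in the Chow ring. The group $A^*(X)$ is free of finite rank, rational equivalence equals numerical equivalence, and over $\mathbb C$ the cycle map is an isomorphism onto $H^*(X,\mathbb Z)$.

\paragraph{Proof of Theorem \ref{surf}.}
Taking $r=1$ shows that (c) implies (a), and (a) implies (b) by \cite{KW} \S1.

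Assume (b), and write the class of the diagonal as $\delta=\sum\alpha_i\times\beta_i$. Every $\gamma\in A^*(X\times X)$ equals the composite correspondence $\delta\circ\gamma$, which is a sum of exterior products. So $A^*(X\times X)$ is spanned by products of subvarieties. It maps onto the graded group of $K_0(X\times X)$ for the filtration by codimension of support. Hence $K_0(X\times X)$ is spanned by exterior products, and Theorem \ref{main} applies to $X$.

The decomposition also shows that $A^2(X)$ remains $\mathbb Z$ over every extension of $k$. This forces $H^0(\omega_X)=0$ in any characteristic (\cite{To} Lemma 2.2). So $H^2(\cO_X)=0$ and the Picard scheme is smooth. Since $A^1(X)$ is finitely generated, we get $H^1(\cO_X)=0$ as well.

The ideal sheaves $I_Z$ of subschemes of length $r$ are stable and have the same Hilbert polynomial. So $\End(I_Z)=k$, and $\Hom(I_Z,I_{Z'})=0$ for $Z\neq Z'$. For all $Z$ and $Z'$, Serre duality gives
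$$\Ext^2(I_Z,I_{Z'})^*=\Hom(I_{Z'},I_Z\otimes\omega_X)\subset H^0(\omega_X)=0 .$$
Since $\chi(I_Z,I_Z)=1-2r$, the moduli space of stable sheaves is nonsingular of dimension $2r$ at $I_Z$. The classifying map from the nonsingular $2r$-fold $X^{[r]}$ is injective. Its differential $\Hom(I_Z,\cO_Z)\to\Ext^1(I_Z,I_Z)$ is injective too, because $\Hom(I_Z,\cO_X)=\End(I_Z)$. So $X^{[r]}$ is a complete connected component of that moduli space, and it has a universal sheaf. Theorem \ref{main} now gives (c).

Let $k=\mathbb C$. If (b) holds, then $A^2(X)\cong\mathbb Z$, $H^1(X,\mathbb Z)=0$ and $H^2(X,\mathbb Z)$ is torsion-free, so (d) holds. Conversely, (d) gives $q=0$ and a torsion-free Picard group, and $p_g=0$ by \cite{Mu}. By \cite{GO} Proposition 2.3, a surface with these properties and with $A^2(X)\cong\mathbb Z$ has as its integral Chow motive a sum of powers of the Lefschetz motive. Its diagonal therefore decomposes. \qed

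\paragraph{Examples.}
Barlow's surface is simply connected, of general type, and has $A^2\cong\mathbb Z$ (\cite{Ba}, \cite{Vo}). So (i)--(iii) imply neither rationality nor the existence of a cell decomposition.

Let $X$ be a minimal Dolgachev elliptic surface whose multiple fibers have pairwise coprime orders $p_1,\ldots,p_m$, with $m\geq2$. It has $p_g=q=0$, and $A^2(X)\cong\mathbb Z$ by \cite{BKL}. Its fundamental group is
$$\langle\gamma_1,\ldots,\gamma_m\mid\gamma_i^{p_i}=\gamma_1\cdots\gamma_m=1\rangle$$
(see \cite{D}). This group is perfect, so (d) holds. For the orders $(2,3,7)$ the group is infinite. Unless the orders are $(2,3)$, the surface has no numerically exceptional collection of maximal length (\cite{Vi} Theorem 3), and so no full exceptional collection.

\paragraph{Remark.}
Replacing points by their ideal sheaves is related to the construction in \cite{PSP} of rank two bundles with a section vanishing on the diagonal of a surface. Lin and Zhang \cite{LZ} also use modified point sheaves with two-dimensional $\Ext^1$, in order to prove that certain surfaces are rational.

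\section{Varieties of Arbitrary Dimension}

\paragraph{Proof of Theorem \ref{all}.}
Clearly (b) implies (a), and the converse is Lemma \ref{res}. If (a) holds, apply Theorem \ref{main} to $X$ itself, viewed as the moduli space of the sheaves $\cO_x$. We have $\Ext^p(\cO_x,\cO_x)=\bigwedge^pT_xX$, and all Ext groups between distinct points vanish. This gives (c).

Assume (c). We argue as in the proof of the Bondal--Orlov criterion for full faithfulness. As shown in \cite{KW} \S1, condition (iii) provides a box complex $\cal L$ on $X\times X$ which computes the relative Ext sheaves from $p_1^*\cal U$ to $p_2^*\cal U$ after any base change. By (c), $\cal L$ is exact off the diagonal. Near a point of the diagonal it is quasi-isomorphic to a complex of free modules in degrees $[0,d]$, of rank one in degree $0$.

The diagonal has codimension $d$, so the acyclicity lemma of Peskine and Szpiro shows that ${\cal L}^\vee$ has cohomology only in degree $0$. This cohomology sheaf is locally cyclic. It is therefore a line bundle on a closed subscheme $Z$ with support $\Delta$.

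On an Artinian subscheme of $Z$, a generator of $H^0({\cal L}|_Z)$ gives a map $p_1^*{\cal U}\to p_2^*{\cal U}$. It is an isomorphism on the closed fibers, and so an isomorphism by flatness. The universal property then gives $p_1=p_2$ on every such subscheme, whence $Z=\Delta$. After twisting by a line bundle from one factor, ${\cal L}^\vee$ is thus a box complex quasi-isomorphic to $\cO_\Delta$. This proves (a). \qed

\end{document}
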